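\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[subsection]{Convention}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calO{\mathcal{O}}
\def\bfe{\mathbf{e}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{$a$-numbers in higher rank Artin--Schreier--Witt towers}
\author{Claude}
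\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a tower of curves $\cdots\to C_n\to\cdots\to C_0$ in characteristic $p$ with Galois group $\ZZ_{p^\ell}\cong\ZZ_p^\ell$, over an arbitrary base curve. We prove that, if the defining Witt vector is stable at each branch point, then the $a$-number of $C_n$ divided by its genus equals an explicit rational number, depending only on $p$ and $\ell$, up to an error $O(p^{-n})$. For $\ell=1$ this number is the limit $\frac{p-1}{2p}$ conjectured by Booher and Cais; for $\ell\geq2$ it is smaller. We also show that, for every $p$ and every $\ell\geq 2$, ramification alone does not determine the growth of the $a$-number: there are two totally ramified towers with isomorphic local extensions whose $a$-numbers differ by a positive proportion of the genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

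Iwasawa theory predicts that the class groups in a $p$-adic tower grow in a regular way. For a curve $C$ in characteristic $p$, the $p$-torsion of the class group is only the \'etale part of the group scheme $\mathrm{Jac}(C)[p]$. The basic invariant of the local-local part is the \emph{$a$-number}, the dimension of the kernel of the Cartier operator $V$ on $H^0(C,\Omega^1)$. This paper is about its growth in towers with Galois group $\ZZ_p^\ell$. We call $\ell$ the rank.

In rank one, Booher and Cais \cite{BC} conjectured that the growth is governed by ramification. For a totally ramified $\ZZ_p$-tower with stable monodromy, they predict that the $a$-number is asymptotic to $\frac{p-1}{2p}$ times the genus, and they make similar predictions for the kernels of the powers of $V$. They proved cases of this for $p=2$. Booher, Cais, Kramer-Miller and Upton \cite{BCKU} obtained the asymptotic formula for towers over the affine line with minimal break ratios, and \cite{BHRTUW} gives exact formulas for some of these towers. In higher rank, the $p$-ranks and class numbers were treated by Wan \cite{Wan}, and Newton slopes by Ren, Wan, Xiao and Yu \cite{RWXY}. We know of no corresponding result for $a$-numbers. They cannot be read off from the cyclic quotients of the tower, because the $a$-number is not an isogeny invariant. Our goal is to find the higher rank formula, and to decide whether ramification still governs the growth.

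Fix an algebraically closed field $k$ of characteristic $p$ and an integer $\ell\geq1$. Put $q=p^\ell$ and $\ZZ_q=W(\FF_q)$. Let $C_0$ be a smooth projective connected curve over $k$, let $S$ be a finite nonempty set of points, and put $U=C_0-S$. A Witt vector $f=(f_0,f_1,\dots)\in W(\calO(U))$ defines a tower of smooth projective curves
\[
C_n:\quad F^\ell y-y=f \quad\textrm{in } W_n,
\]
where $F$ raises each Witt coordinate to the $p$-th power. We assume that every $C_n$ is connected, so that the Galois group is $\ZZ_q$. Write $g_n$ and $a_n$ for the genus and the $a$-number of $C_n$.

For a point $P$ of $C_0$, let $K_P$ be the completed function field, $\calO_P$ its valuation ring, and $\deg_P$ the negative of its valuation. We say that $f$ is \emph{stable} at $P$ if, after adding to $f$ an element of $(F^\ell-1)W(K_P)$, the maximum
\[
\delta_P=\max_{i\geq 0}\ p^{-i}\deg_P f_i
\]
exists, is positive, and is attained at an index $r$ with $p\nmid\deg_Pf_r$. For example, let $\sum_{i\leq d}b_ix^i$ be a polynomial of degree $d$ prime to $p$. Then the sum of Teichm\"uller lifts $f=\sum[b_ix^i]$ is stable at $\infty$ with $\delta_\infty=d$. These are the towers of \cite{DWX,RWXY}.

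\begin{theorem}[Main Theorem]\label{T:main}
Assume that $f$ is stable at every $P\in S$, and put $\delta=\sum_{P\in S}\delta_P$. Then
\[
g_n=\frac{\delta(q-1)}{2(pq-1)}(pq)^n+O(q^n)\qquad\textrm{and}\qquad a_n=\kappa_\ell\, g_n+O(q^n),
\]
where
\[
\kappa_\ell=\frac{p-1}{4p(q-1)}\Big(q+p-2+\frac{(p-1)(q^2-p^2)}{3(p+1)(q+p-2)}\Big).
\]
\end{theorem}

\begin{remark}
We have $\kappa_1=\frac{p-1}{2p}$, in agreement with \cite{BC,BCKU}, and $\kappa_\ell<\kappa_1$ for $\ell\geq2$. For instance, $\kappa_2=\frac{13}{72}$ when $p=2$, and $\kappa_2=\frac7{30}$ when $p=3$. Our results concern the kernel of $V$ only. We do not determine the growth of the kernels of its higher powers.
\end{remark}

Stability refers to the $\ZZ_q$-module structure of the Galois group, and Theorem~\ref{T:main} uses the same structure at all branch points. In rank one this is no restriction. In higher rank it cannot be dropped, and the direct analogue of the Booher--Cais conjecture is false.

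\begin{theorem}\label{T:counter}
Let $\ell\geq2$, $C_0=\PP^1$ and $S=\{0,\infty\}$. Let $(C_n)$ and $(C'_n)$ be the towers defined by
\[
f=[x]+[x^{-1}]\qquad\textrm{and}\qquad f'=[x]+[x^{-p}].
\]
Both are totally ramified at $0$ and $\infty$, and they induce the same extensions of $K_0$ and of $K_\infty$. In particular they have the same ramification breaks and the same genera $g_n$. Their $a$-numbers $a_n$ and $a_n'$ satisfy
\[
\limsup_{n\to\infty}\frac{a'_n}{g_n}<\kappa_\ell=\lim_{n\to\infty}\frac{a_n}{g_n}.
\]
\end{theorem}

To prove these theorems, we write differentials on $C_n$ as differentials on $C_0$ with coefficients in $k[T_0,\dots,T_{\ell-1}]/(T_0^{p^n},\dots,T_{\ell-1}^{p^n})$. Then $V$ becomes a Dwork operator in the single variable $T_0$, followed by a cyclic permutation of the variables. Two facts about this operator carry the argument.
\begin{itemize}
\item[(i)] Its leading part is the same as in rank one, and is nondegenerate in a strong sense (Lemma~\ref{L:key}). This is a form of a theorem of Davis, Wan and Xiao \cite{DWX}. As in \cite[Theorem~5.1]{RWXY}, only the logarithmic derivative of the splitting function modulo $p$ matters.
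\item[(ii)] The differentials that are regular above a branch point form a $V$-stable lattice. By (i), stability under $V$ alone forces this lattice to contain elements with many prescribed leading terms (Theorem~\ref{T:local}). A comparison with the genus shows that these account for almost all regular differentials.
\end{itemize}
Theorem~\ref{T:local} is our main technical result. With several variables there are many notions of leading term, and the upper and lower bounds for $a_n$ need different ones. We therefore work with a partial order, given by a cone, which serves both bounds.

\subsection*{Roadmap}
Section~\ref{S:dwork} expresses $V$ as a Dwork operator, and Section~\ref{S:leading} studies its effect on leading terms. Section~\ref{S:local} contains the local theorem. We prove Theorem~\ref{T:main} in Section~\ref{S:main} and Theorem~\ref{T:counter} in Section~\ref{S:counter}.

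\section{The Cartier operator as a Dwork operator}\label{S:dwork}

\begin{convention}
Implied constants may depend on the tower, but not on $n$. We put $Q=p^n$ and
\[
R=k[T_0,\dots,T_{\ell-1}]/(T_0^Q,\dots,T_{\ell-1}^Q),\qquad I=(T_0,\dots,T_{\ell-1}).
\]
Subscripts of the variables and of their exponents are read modulo $\ell$. Let $\rho$ be the $k$-automorphism of $R$ with $\rho(T_j)=T_{j-1}$.
\end{convention}

\begin{notation}
Let $E(z)=\exp(\sum_{i\geq0}z^{p^i}/p^i)$ be the Artin--Hasse series, reduced modulo $p$. For a $k$-algebra $A$ and $w\in W(A)$, put
\[
\calE(w;T)=\prod_{i\geq0}E(w_iT^{p^i}).
\]
This is a homomorphism $W(A)\to1+TA[[T]]$. Modulo $T^Q$ it depends only on the image of $w$ in $W_n(A)$.

For $f\in W(A)$, let $B=A[y_0,\dots,y_{n-1}]/(F^\ell y-y-f)$, an \'etale $A$-algebra. Put
\[
\omega=\prod_{j=0}^{\ell-1}\calE(F^jy;T_j)\in R\otimes_k B.
\]
For $b\in R\otimes_kA$, let $\Theta(b)\in B$ be the coefficient of $(T_0\cdots T_{\ell-1})^{Q-1}$ in $b\,\omega$. We use the same notation for $b\in R\otimes_k\Omega^1_A$.
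\end{notation}

\begin{lemma}\label{L:basis}
The map $\Theta:R\otimes_kA\to B$ is an isomorphism of $A$-modules.
\end{lemma}

\begin{proof}
Order the monomials in the $y_i$ lexicographically, with $y_{n-1}>\dots>y_0$. The equations of $B$ have the form $y_i^q=y_i+(\textrm{a polynomial in }y_0,\dots,y_{i-1})$. So the monomials with all exponents less than $q$ form an $A$-basis, and rewriting any other monomial in this basis produces only smaller ones.

Let $u=\sum u^{(i)}p^i<Q$ be written in base $p$. The coefficient of $T^u$ in $\calE(y;T)$ has largest term $\prod_i y_i^{u^{(i)}}/u^{(i)}!$. Hence the coefficient of $\prod_j T_j^{u_j}$ in $\omega$ has, up to a nonzero scalar, the largest term $\prod_iy_i^{e_i}$ with $e_i=\sum_jp^ju_j^{(i)}$. Each basis monomial arises exactly once in this way.
\end{proof}

\begin{proposition}\label{P:dwork}
Let $A$ be the ring of functions on an affine open subset of $C_0$, or one of the fields $K_P$. For $b\in R\otimes_k\Omega^1_A$ we have
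\[
V\Theta(b)=\Theta\Big(\rho\, V\big(\calE(f;T_0)^{-1}b\big)\Big),
\]
where $V$ on the right is applied to the coefficient of each monomial in the $T_j$.
\end{proposition}

\begin{proof}
The equation of the tower gives $\calE(y;T_0)=\calE(f;T_0)^{-1}\calE(F^\ell y;T_0)$. Therefore
\[
\omega=\calE(f;T_0)^{-1}\prod_{j=1}^{\ell}\calE(F^jy;T_j).
\]
The last product is obtained from $\rho^{-1}(\omega)$ by raising its coefficients to the $p$-th power. Since $V(g^p\eta)=gV(\eta)$, we get $V(b\,\omega)=V(\calE(f;T_0)^{-1}b)\cdot\rho^{-1}(\omega)$. Now apply $\rho$, which does not change the coefficient of $(T_0\cdots T_{\ell-1})^{Q-1}$.
\end{proof}

\subsection{Local expansions}\label{SS:local}
From now on we use $\Theta$ as an identification. At a point $P$, choose $x=x_P\in K_P$ with a simple pole. Writing differentials as $b\,dx/x$, we identify $R\otimes\Omega^1_{K_P}$ with $\calK_P=R((x^{-1}))$. On this space
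\[
V(b)=\Psi(Gb),\qquad G=\calE(f;T_0)^{-1}.
\]
Here $\Psi$ is the $p^{-1}$-linear map sending $x^mT^u$ to $x^{m/p}\rho(T^u)$ if $p\mid m$, and to $0$ otherwise. The differentials that are regular at all points above $P$ form a $V$-stable subspace of $\calK_P$, which contains $x^{-m_0}R[[x^{-1}]]$ for some $m_0$ depending on $n$.

\section{Leading monomials}\label{S:leading}

The following lemma is a version of \cite[Proposition~3.4]{DWX}. The observation that the determinants behind it depend, modulo $p$, only on a logarithmic derivative is from the proof of \cite[Theorem~5.1]{RWXY}. We give a direct proof.

\begin{lemma}\label{L:key}
Put $\partial=z\,d/dz$ and $\lambda=\sum_{i\geq0}z^{p^i}$. Let $\bar E\in1+zk[[z]]$ satisfy $\partial\bar E=\lambda\bar E$. Let $0\leq\epsilon<p$ and $j\geq0$. Then there is $\phi\in k[z]$ of degree at most $j$ such that, among the terms of $\bar E\phi$ with exponent congruent to $\epsilon$ modulo $p$, the first nonzero one has exponent exactly $pj+\epsilon$.
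\end{lemma}

\begin{proof}
The operator $\Pi=1-(\partial-\epsilon)^{p-1}$ extracts the terms in question. By linear algebra there is $\phi\neq0$ of degree at most $j$ such that $\Pi(\bar E\phi)$ has order at least $pj+\epsilon$. We show that the order is no larger. We have
\[
\Pi(\bar E\phi)=\bar EY,\qquad Y=\phi-(\partial+\lambda-\epsilon)^{p-1}\phi.
\]
Since $\partial\lambda=z$, the series $Y$ is a combination of products $z^a\lambda^b$ with $b\leq p-1$ and $2a+b\leq2j+p-1$. In this expression the coefficient of $\lambda^{p-1}$ is $-\phi$. Now $z=\lambda-\lambda^p$, so $1,\lambda,\dots,\lambda^{p-1}$ is a basis of $k[\lambda]$ over $k[z]$. Thus $Y$ is a nonzero polynomial in $\lambda$, of degree at most $pj+\frac{p(p-1)}2$.

From $(\partial-\epsilon)\Pi=0$ we get $(\lambda-\lambda^p)\,dY/d\lambda=(\epsilon-\lambda)Y$. So the order of $Y$ at $\lambda=a\in\FF_p$ is congruent to $\epsilon-a$ modulo $p$. The orders at the points $a\neq0$ therefore add up to at least $\frac{p(p-1)}2-\epsilon$. This leaves at most $pj+\epsilon$ for the order at $\lambda=0$.
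\end{proof}

\begin{notation}\label{N:cones}
Suppose that a number $\delta_P>0$ is attached to each point $P$ under consideration. A \emph{monomial} at $P$ is an element $\mu=x^mT^u\in\calK_P$ with $m\in\ZZ$ and $0\leq u_j<Q$. Its \emph{position} is
\[
\pos(\mu)=(\xi,u)\in\RR\times\RR^\ell,\qquad \xi=m/\delta_P.
\]
Functions of $(\xi,u)$ are evaluated on monomials through their positions. With $\bfe_0,\dots,\bfe_{\ell-1}$ the standard basis of $\RR^\ell$, indexed modulo $\ell$, put
\[
\tau_j=(0,p\bfe_j-\bfe_{j+1}),\quad \zeta=(1,p\bfe_{\ell-1}),\quad \iota=(-1,0),\quad \sigma=(1,\bfe_0).
\]
Let $\Gamma_0$ be the convex cone generated by the $\tau_j$, and $\Gamma$ the one generated by $\Gamma_0$, $\zeta$ and $\iota$. A superscript $+$ on a cone means that the origin is removed.

The map $\Psi$ moves the positions of the monomials that it does not kill by the linear map $L(\xi,u)=(\xi/p,u_1,\dots,u_{\ell-1},u_0)$.
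\end{notation}

\begin{lemma}\label{L:cones}
\emph{(1)} The linear form $\alpha=\sum_j u_j-\xi$ is positive on $\Gamma^+$ and vanishes at $\sigma$.

\emph{(2)} For $0\leq j<\ell$ we have $(0,\bfe_j)\in\Gamma_0$ and $(p^{j-\ell},\bfe_j)\in\Gamma$.

\emph{(3)} We have $L\sigma=\zeta/p$ and $L(\Gamma^+)\subseteq\Gamma_0^++\RR\zeta$.
\end{lemma}

\begin{proof}
Part (1) is checked on the generators. For (2), the vector $\sum_{i=0}^{\ell-1}p^{-i}\tau_{j+i}$ is a positive multiple of $(0,\bfe_j)$. Moreover $p(p^{-1},\bfe_{\ell-1})=\zeta$, and $p(p^{j-\ell},\bfe_j)=\tau_j+(p^{j+1-\ell},\bfe_{j+1})$ for $j<\ell-1$. For (3), use $L\tau_j=\tau_{j-1}$, $\zeta=\sigma+\tau_{\ell-1}$ and $\iota=-\sigma+(0,\bfe_0)$.
\end{proof}

\begin{definition}
An element $b$ of $\calK_P$, or of a finite direct sum of such spaces, has \emph{leading monomial} $\mu$ if all monomials of $b-\mu$, at all the points, have their positions in $\pos(\mu)+\Gamma^+$.

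An element $G\in\calK_P$ is \emph{admissible} if $G=\bar E(z)+G'$, where
\begin{itemize}
\item $z$ is a nonzero scalar multiple of $x^dT_0^{p^r}$, with $p\nmid d$ and $d=\delta_Pp^r$;
\item $\bar E$ is as in Lemma~\ref{L:key}; and
\item the monomials of $G'$ have their positions in $\RR_{\geq0}\sigma+\Gamma^+$.
\end{itemize}
Multiplication by $z$ adds $p^r\sigma$ to positions. When we call $\mu z^i$ a monomial, we ignore the scalar.
\end{definition}

\begin{lemma}\label{L:admissible}
Suppose that $\deg_Pf_i\leq\delta_Pp^i$ for all $i$, and that $d=\deg_Pf_r=\delta_Pp^r$ is prime to $p$. Then $G=\calE(f;T_0)^{-1}$ is admissible.
\end{lemma}

\begin{proof}
Every monomial $x^mT_0^e$ of $G$ has $m\leq\delta_Pe$. If the inequality is strict, its position lies in $e\sigma+\RR_{>0}\iota$. The terms with equality add up to
\[
\prod_{i\geq r}E\big(a_i(x^dT_0^{p^r})^{p^{i-r}}\big)^{-1},
\]
where $a_i$ is the coefficient of $x^{\delta_Pp^i}$ in $f_i$. Put $z=-a_rx^dT_0^{p^r}$. The factors with $i>r$ are series in $z^p$, so they do not affect the logarithmic derivative. The remaining factor $E(-z)^{-1}$ has logarithmic derivative $\lambda$.
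\end{proof}

\begin{corollary}\label{C:step}
Let $G$ act on a finite direct sum of spaces $\calK_P$, by an admissible element on each. Let $\mu=x^mT^u$ be a monomial at one of the points, and let $0\leq\epsilon<p$ satisfy $p\mid m+d\epsilon$. Suppose that $\mu z^{pj+\epsilon}\neq0$, and that $b_0,\dots,b_j$ have leading monomials $\mu,\mu z,\dots,\mu z^j$. Then some linear combination $b$ of the $b_i$ satisfies
\[
Gb=\bar E(z)\phi(z)\mu+\big(\textrm{terms with positions in }\pos(\mu)+\RR\sigma+\Gamma^+\big),
\]
and the first monomial of $\bar E(z)\phi(z)\mu$ not killed by $\Psi$ is $\mu z^{pj+\epsilon}$.
\end{corollary}

\begin{proof}
The map $\Psi$ kills $\mu z^i$ unless $i\equiv\epsilon\pmod p$. Take $\phi$ from Lemma~\ref{L:key}, and combine the $b_i$ so that their leading terms add up to $\phi(z)\mu$.
\end{proof}

\section{Cartier stable lattices}\label{S:local}

\begin{notation}
For $0\leq j<\ell$ put $c_j=\frac{(p-1)p^j}{pq-1}$, and define the \emph{depth} of a monomial by
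\[
h=c\cdot u-\xi=\sum_{j=0}^{\ell-1}c_ju_j-\xi.
\]
We have $c_j<1/p$ and $\sum c_j=\frac{q-1}{pq-1}$. Also
\begin{equation}\label{E:depth}
h\geq0\textrm{ on }\Gamma_0,\qquad h(\zeta)<0,\qquad h(\sigma)=c_0-1<0,\qquad c\cdot u\geq0\textrm{ on }\Gamma.
\end{equation}
\end{notation}

\begin{theorem}\label{T:local}
Let $G\in\calK_P$ be admissible. Let $\calL\subseteq\calK_P$ be a $k$-subspace which is stable under $b\mapsto\Psi(Gb)$ and contains $x^{-m_0}R[[x^{-1}]]$ for some $m_0$. Let $H>p^r$. Then for each monomial $\nu$ with $h(\nu)\geq H$, the space $\calL$ contains a Laurent polynomial
\[
\nu+\big(\textrm{terms with positions in }\pos(\nu)+(\Gamma_0+\RR_{\geq0}\zeta)^+\big).
\]
In particular, $\nu$ is the leading monomial of an element of $\calL$.
\end{theorem}

Note that the bound on $H$ depends neither on $n$ nor on $m_0$.

\begin{proof}
For very large $H$, every monomial of depth at least $H$ lies in $\calL$. For $H>p^r$, the iterates of $H\mapsto pH-p^r$ tend to infinity. So we may assume the statement for $pH-p^r$ and prove it for $H$.

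Let $\nu=x^mT^u$ have depth at least $H$, and put $e=u_{\ell-1}$. Then $\nu=\Psi(\tilde\nu)$ for $\tilde\nu=x^{pm}\rho^{-1}(T^u)$, in which $T_0$ has exponent $e$. From $c_{j+1}=pc_j$ and
\[
pc_{\ell-1}-c_0=(q-1)c_0=(1-c_0)(1-\tfrac1p)
\]
we get $h(\tilde\nu)=ph(\nu)-(1-c_0)(1-\frac1p)e$. Put $i=\lfloor e/p^r\rfloor=pj+\epsilon$ with $0\leq\epsilon<p$, and write $\tilde\nu=\mu z^i$. Since $i-j\geq(1-\frac1p)i$ and $p^ri>e-p^r$, we have
\[
h(\mu z^j)=h(\tilde\nu)+(1-c_0)p^r(i-j)\geq ph(\nu)-p^r\geq pH-p^r.
\]
The monomials $\mu,\dots,\mu z^{j-1}$ are deeper still. By assumption, all of $\mu,\dots,\mu z^j$ are leading monomials of elements of $\calL$. Corollary~\ref{C:step} and Lemma~\ref{L:cones}(3) now give an element
\[
b_\nu=\nu+\big(\textrm{terms with positions in }\pos(\nu)+\Gamma^*\big)\in\calL,
\]
where $\Gamma^*=(\Gamma_0^++\RR\zeta)\cup\RR_{>0}\zeta$. The set $\Gamma^*$ is closed under addition and does not contain $0$, so it defines a strict partial order on monomials.

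If $m\leq-m_0$, we take $b_\nu=\nu$ instead. Otherwise we delete from $b_\nu$ its part in $x^{-m_0}R[[x^{-1}]]$. Only finitely many monomials have $h\geq H$ and $m>-m_0$. By descending induction for the partial order, we may subtract from each $b_\nu$ multiples of the others, until $\nu$ is its only monomial of depth at least $H$.

Any other monomial of $b_\nu$ then has depth less than $H$ and position $\pos(\nu)+\tau+a\zeta$, with $\tau\in\Gamma_0$ and $a\in\RR$. By \eqref{E:depth}, this forces $a>0$.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{A normalization of $f$}
At each $P\in S$, write $f=f_P+(F^\ell-1)w_P$, where $f_P$ satisfies the conditions in the definition of stability. Fix an auxiliary point $P_0\in U$, and put $U'=U-\{P_0\}$ and $d_0=2g_0+1$. There is $w\in W(\calO(U'))$ such that
\[
w-w_P\in W(\calO_P)\textrm{ for all }P\in S,\qquad \deg_{P_0}w_i\leq d_0\textrm{ for all }i.
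\]
Indeed, once $w_0,\dots,w_{i-1}$ are chosen, the first condition prescribes the polar parts of $w_i$ along $S$, and Riemann--Roch applies.

We replace $f$ by $f-(F^\ell-1)w$, which does not change the tower. At $P\in S$, the vector $f$ now differs from $f_P$ by an element of $W(\calO_P)$. Since Witt addition is isobaric, this changes the $i$-th coordinate only by terms of degree less than $\delta_Pp^i$. So $G$ is admissible at each $P\in S$, by Lemma~\ref{L:admissible}.

At $P_0$, the map $F^\ell-1$ is surjective on $W(\calO_{P_0})$. Hence $f=(F^\ell-1)w'$ for some $w'\in W(K_{P_0})$ with $\deg_{P_0}w'_i\leq d_0p^i$. Put
\[
\gamma=\prod_{j=0}^{\ell-1}\calE(F^jw';T_j),\qquad\delta_{P_0}=d_0q.
\]
Lemma~\ref{L:basis}, applied over $\calO_{P_0}$ to the equation $(F^\ell-1)(y-w')=0$, shows that the differentials with at most simple poles above $P_0$ form the subspace
\[
\calL_{P_0}=\gamma^{-1}R[[x^{-1}]]\subseteq\calK_{P_0}.
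\]
A monomial $x^mT_j^e$ of $\calE(F^jw';T_j)^{-1}$ has $m\leq d_0p^je$. So $\gamma^{-1}$ has leading monomial $1$, by Lemma~\ref{L:cones}(2).

\begin{notation}
For $P\in S$, let $\calL_P\subseteq\calK_P$ be the space of differentials that are regular above $P$. Put
\[
\calK=\bigoplus_{P\in S\cup\{P_0\}}\calK_P,\qquad \calL=\bigoplus_{P\in S\cup\{P_0\}}\calL_P,
\]
and let $\calG\subseteq\calK$ be the image of $R\otimes\Omega^1(U')$. Then $M=\calG\cap\calL$ is the space of differentials on $C_n$ that are regular apart from simple poles above $P_0$. It is $V$-stable, and
\begin{equation}\label{E:M}
\dim M=g_n+O(q^n),\qquad\dim\ker(V|M)=a_n+O(q^n).
\end{equation}
Fix a constant $H$ which exceeds the number $p^r$ at every $P\in S$. Let $\Sigma$ be the set of monomials at points of $S$ with $m\geq1$ and $h\geq H$.
\end{notation}

\begin{proposition}\label{P:global}
Every $\mu\in\Sigma$ is the leading monomial of an element $b_\mu\in M$. Moreover $g_n$, $\dim M$ and $\#\Sigma$ are all equal to $\frac{\delta(q-1)}{2(pq-1)}Q^{\ell+1}+O(q^n)$.
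\end{proposition}

\begin{proof}
A monomial with $m\geq1$ is the leading monomial of an element of $\calG$. Indeed, $x^mdx/x$ has no residue, so it is the full polar part of a differential on $C_0$, and the other terms of that differential have $m<0$.

Let $\calK_\mu\subseteq\calK$ consist of the elements whose monomials have positions in $\pos(\mu)+\Gamma^+$. These monomials have $c\cdot u\geq H$ by \eqref{E:depth}. So those with $m\leq0$ are leading monomials of elements of $\calL$: at $P\in S$ by Theorem~\ref{T:local}, and at $P_0$ by the description of $\calL_{P_0}$. In $\calK_\mu$ the exponent $m$ is bounded above, and the series with only very negative exponents lie in $\calL$. Descending induction on $\alpha$ therefore gives
\[
\calK_\mu=(\calK_\mu\cap\calG)+(\calK_\mu\cap\calL).
\]
Take $b'\in\calG$ and $b''\in\calL$ with leading monomial $\mu$. Then $b'-b''\in\calK_\mu$, so we can correct both by elements of $\calK_\mu$ to make them equal. This gives $b_\mu$.

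The $b_\mu$ are linearly independent by Lemma~\ref{L:cones}(1). Hence
\[
\dim M\geq\#\Sigma=\delta\sum_uc\cdot u+O(q^n)=\frac{\delta(q-1)}{2(pq-1)}Q^{\ell+1}+O(q^n).
\]
For the reverse inequality, note that $\ZZ_q$ has $(q-1)q^i$ characters of order $p^{i+1}$. Each cuts out a cover $Fy-y=af$ in $W_{i+1}$, with $a\in\ZZ_q$, and the $j$-th coordinate of $af$ has degree at most $\delta_Pp^j$ at $P$. For such a Witt vector the Swan conductor at $P$ is at most $\delta_Pp^i$ \cite[Theorem~3.2]{Kato}. The conductor--discriminant formula gives
\[
2g_n\leq\delta\sum_{i<n}(q-1)q^ip^i+O(q^n)=\frac{\delta(q-1)}{pq-1}Q^{\ell+1}+O(q^n),
\]
and we conclude by \eqref{E:M}.
\end{proof}

\subsection{Strings}\label{SS:strings}
At each $P\in S$, partition the monomials with $m\geq1$ into maximal sequences $\mu,\mu z,\mu z^2,\dots$, which we call \emph{strings}. For a string $\Lambda$, put
\[
s(\Lambda)=\#(\Lambda\cap\Sigma),\qquad t(\Lambda)=\#\{\mu\in\Lambda:\Psi(\mu)\neq0\}.
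\]
Since $h(\sigma)<0$, the set $\Lambda\cap\Sigma$ is an initial segment of $\Lambda$. The quantities
\[
N=\xi+Q-u_0,\qquad N^*=\frac{p-1}{q+p-2}\Big(Q+\sum_{j=1}^{\ell-1}p^ju_j\Big)
\]
are constant on strings. Direct substitution shows that
\begin{equation}\label{E:Nstar}
h=(1-c_0)\big(\tfrac{N^*}p-\xi\big)+c_0(N^*-N),\qquad N^*\leq\tfrac{q-1}{q+p-2}\,Q\leq Q.
\end{equation}
Let $\calF$ be the set of all monomials at points of $S$ with $N\leq N^*$.

\begin{lemma}\label{L:count}
Both $\sum_{\Lambda\subseteq\calF}\big(s(\Lambda)-t(\Lambda)\big)$ and $\sum_\Lambda\max\{s(\Lambda)-t(\Lambda),0\}$ are equal to $\kappa_\ell\,\#\Sigma+O(q^n)$.
\end{lemma}

\begin{proof}
Along a string, $\xi$ runs in steps of $p^r$ from $\max\{0,N-Q\}$ to $N$, up to bounded errors, and every $p$-th monomial has $p\mid m$. So
\[
p^rt(\Lambda)=\min\{N,Q\}/p+O(1).
\]
If $N\leq N^*$, then \eqref{E:Nstar} gives $p^rs(\Lambda)\geq N/p-O(1)$, whence $s(\Lambda)\geq t(\Lambda)-O(1)$. If $N>N^*$, it gives $p^rs(\Lambda)\leq N^*/p+O(1)$, whence
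\begin{equation}\label{E:deficit}
p^r\big(t(\Lambda)-s(\Lambda)\big)\geq\big(\min\{N,Q\}-N^*\big)/p-O(1)\geq-O(1).
\end{equation}
Only $O(q^n)$ strings meet $\Sigma\cup\calF$. So the two sums agree up to $O(q^n)$, and it remains to compute the first.

Fix $P$ and $u_1,\dots,u_{\ell-1}$, and use the coordinates $(\xi,v)$ with $v=Q-u_0$. In this plane the monomials have density $\delta_P$. The strings in $\calF$ fill the triangle $\xi\geq0$, $v\geq0$, $\xi+v\leq N^*$. Inside it, the region $h<0$ is the triangle with vertices
\[
(D,0),\qquad(N^*,0),\qquad\big(\tfrac1pN^*,(1-\tfrac1p)N^*\big),\qquad\textrm{where }D=\tfrac{q+p-2}{pq-1}N^*.
\]
Up to $O(Q)$, these strings therefore contribute
\[
\frac{\delta_P}2\Big((N^*)^2-(1-\tfrac1p)N^*(N^*-D)-\tfrac1p(N^*)^2\Big)=\delta_P\frac{(p-1)(q+p-2)}{2p(pq-1)}(N^*)^2.
\]
If $u_1,\dots,u_{\ell-1}$ are independent and uniform in $[0,Q]$, then $N^*$ has mean $Q/2$ and variance $\frac{Q^2}{12}\big(\frac{p-1}{q+p-2}\big)^2\frac{q^2-p^2}{p^2-1}$. Thus
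\[
\sum_{u_1,\dots,u_{\ell-1}}(N^*)^2=\frac{Q^{\ell+1}}4\Big(1+\frac{(p-1)(q^2-p^2)}{3(p+1)(q+p-2)^2}\Big)+O(Q^\ell).
\]
Summing over $P$ and comparing with the formula for $\#\Sigma$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The genus formula is part of Proposition~\ref{P:global}.

We first bound $a_n$ from above. For a string $\Lambda$ with first monomial $\mu$, and for $0\leq j<\min\{s(\Lambda),t(\Lambda)\}$, apply Corollary~\ref{C:step} to $b_\mu,\dots,b_{\mu z^j}$. This gives an element $b_{\Lambda,j}\in M$. At the points of $S$, the product $Gb_{\Lambda,j}$ consists of terms in $\Lambda$ and terms on which $\alpha$ is larger than on $\Lambda$. Among the monomials of $\Lambda$ not killed by $\Psi$, the first one that occurs is the $(j+1)$-st.

It follows that the $Vb_{\Lambda,j}$ are linearly independent. Indeed, in a nontrivial combination, choose a string with $\alpha$ minimal, and then $j$ minimal; the corresponding monomial cannot cancel. Hence
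\[
\rank(V|M)\geq\sum_\Lambda\min\{s(\Lambda),t(\Lambda)\}.
\]
Since $\sum_\Lambda s(\Lambda)=\#\Sigma$, Lemma~\ref{L:count} and Proposition~\ref{P:global} show that
\begin{equation}\label{E:summin}
\sum_\Lambda\min\{s(\Lambda),t(\Lambda)\}=(1-\kappa_\ell)g_n+O(q^n).
\end{equation}
By \eqref{E:M}, we get $a_n\leq\kappa_\ell g_n+O(q^n)$.

We now bound $a_n$ from below. Let $\beta$ be the linear part of the affine function $N^*-N$. It vanishes at $\sigma$, and we claim that it is nonnegative on $\Gamma$. For $\ell=1$ we have $\beta=\alpha$. For $\ell\geq2$ we have $\beta(\iota)=1$, $\beta(\tau_0)>0$, $\beta(\tau_j)=0$ for $0<j<\ell-1$, and
\[
\beta(\tau_{\ell-1})=\beta(\zeta)=\frac{(p-2)(q-1)}{q+p-2}\geq0.
\]
Let $M_\calF$ be the span of the $b_\mu$ with $\mu\in\Sigma\cap\calF$. Its dimension is $\sum_{\Lambda\subseteq\calF}s(\Lambda)$. By the claim, for $b\in M_\calF$ the expansions of $Gb$ at the points of $S$ involve only monomials in $\calF$. So the expansions of $Vb$ involve only monomials in $\Psi(\calF)$. Exactly $\sum_{\Lambda\subseteq\calF}t(\Lambda)$ of these have $m\geq1$.

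Let $M_0$ be the space of elements of $M$ having no monomial with $m\geq1$ at any point of $S$. If $b\in M_0$ has coefficients in $I^i$, then its reduction modulo $I^{i+1}$ has at most simple poles along $S\cup\{P_0\}$, because $\gamma\equiv1\pmod I$. Hence $\dim M_0\leq(g_0+\#S)q^n$. It follows that $\dim VM_\calF\leq\sum_{\Lambda\subseteq\calF}t(\Lambda)+O(q^n)$, and so
\[
a_n\geq\sum_{\Lambda\subseteq\calF}\big(s(\Lambda)-t(\Lambda)\big)-O(q^n)=\kappa_\ell g_n-O(q^n).\qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{T:counter}}\label{S:counter}

In the proof above, the kernel of $V$ comes from the strings with $s>t$. For the tower $(C'_n)$, the strings at $0$ and at $\infty$ run in the directions of different variables. We shall use this to transfer surplus monomials at $\infty$ to strings at $0$ with $s<t$.

\subsection{Local behavior}
Over $K_\infty$, both $f$ and $f'$ are equivalent to $[x]$. Over $K_0$ they are equivalent to $[x^{-1}]$ and $F[x^{-1}]$. If $y$ solves the first of these two equations, then $Fy$ solves the second, and it generates the same field by separability. The first layer is totally ramified of degree $q$ at both points, and a subgroup of $W_n(\FF_q)$ that surjects onto $\FF_q$ is the whole group. So both towers are connected and totally ramified at $0$ and $\infty$. Theorem~\ref{T:main} applies to $f$ with $\delta=2$. It remains to show that the rank of $V$ on $M'=H^0(C'_n,\Omega^1)$ exceeds $(1-\kappa_\ell)g_n$ by a fixed positive multiple of $Q^{\ell+1}$, for large $n$.

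\subsection{The Dwork operator}
We write differentials as $b\,dx/x$ with $b\in R[x^{\pm1}]$, and give $x^mT^u$ the position $(m,u)$. We have
\[
\Psi\big(E(T_0x^{-p})^{-1}b\big)=E(T_{\ell-1}x^{-1})^{-1}\Psi(b).
\]
So if we identify $b$ with $\Theta\big(E(T_{\ell-1}x^{-1})^{-1}b\,dx/x\big)$, Proposition~\ref{P:dwork} becomes
\[
V(b)=\Psi(Gb),\qquad G=E(T_0x)^{-1}E(T_{\ell-1}x^{-1})^{-1}.
\]
By Lemma~\ref{L:cones}(2), $G$ is admissible at $\infty$, with $z=-T_0x$ and $r=0$. It is also admissible at $0$, with $z'=-T_{\ell-1}x^{-1}$, once we let $x^{-1}$ and $T_{j-1}$ play the roles of $x$ and $T_j$. This relabeling commutes with $\Psi$. The analogues at $0$ of $h$ and $\zeta$ are
\[
h'=\sum_jc_ju_{j-1}+m,\qquad\zeta'=(-1,p\bfe_{\ell-2}).
\]
Let $\Gamma'$ be the cone generated by $\Gamma_0$, $\zeta$ and $\zeta'$. It is contained both in $\Gamma$ and in the analogue of $\Gamma$ at $0$. The function $\alpha'=\sum u_j-|m|$ is superadditive, and positive on $\Gamma'^{+}$. Put
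\[
\Sigma'=\{m\geq0,\ h\geq2q\}\cup\{m\leq-1,\ h'\geq2q\}.
\]

\begin{lemma}\label{L:global2}
For each $\mu\in\Sigma'$, there is $b_\mu\in M'$ such that the monomials of $b_\mu-\mu$ have their positions in $\pos(\mu)+\Gamma'^{+}$.
\end{lemma}

\begin{proof}
The ratios of the $c_j$ are at most $q$. So both $\sum c_ju_j$ and $\sum c_ju_{j-1}$ are at least $2$ at $\mu$, and hence at the finitely many monomials with positions in $\pos(\mu)+\Gamma'$. Each of these monomials thus has $h\geq2$ or $h'\geq2$, according to the sign of $m$, and $\mu$ itself satisfies both inequalities. Theorem~\ref{T:local} with $H=2$ provides corresponding Laurent polynomials that are regular above $\infty$ or above $0$. We conclude as in Proposition~\ref{P:global}, by descending induction on $\alpha'$.
\end{proof}

As in \S\ref{SS:strings}, we partition the monomials with $m\geq1$ into $z$-strings, and those with $m\leq-1$ into $z'$-strings, and we define $s(\Lambda)$ using $\Sigma'$. Up to the relabeling at $0$, these are the strings of the tower $(C_n)$, with $H=2q$. So \eqref{E:summin} holds for them.

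\subsection{Long strings}
Put $\theta_0=\frac{q-1}{q+p-2}$. Since $p(q+p-2)>pq-1$, we may fix $\theta$ with
\[
\theta_0<\theta<\frac{p(q-1)}{pq-1}<1.
\]
Write $v_j=Q-u_j$, and let $\calF'$ be the set of monomials with
\[
p(v_0+\dots+v_{\ell-2})+v_{\ell-1}+\max\{pm,-m\}\leq\theta Q.
\]
The left side is constant on every string. It does not increase when we multiply by $z$ or $z'$, or add one of $\tau_j,\zeta,\zeta'$ to the position. So each string is either contained in $\calF'$ or disjoint from it, and $Vb_\mu$ lies in the span of $\Psi(\calF')$ for $\mu\in\Sigma'\cap\calF'$.

Since $c_j<1/p$, a monomial in $\calF'$ with $m\geq0$ has $h\geq\big(\frac{q-1}{pq-1}-\frac\theta p\big)Q$. We take $n$ so large that all these monomials lie in $\Sigma'$.

Now partition $\calF'$ in a second way, into maximal sequences $\mu,\mu z',\mu z'^2,\dots$, which we call \emph{long strings}. A long string begins with some number $s^+\geq0$ of monomials with $m\geq0$, of which $t^+$ have $p\mid m$. The rest of it is empty or a $z'$-string, and we write $s,t$ for the numbers attached to that part. The first $s^++s$ monomials of the long string lie in $\Sigma'$.

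\begin{proof}[Proof of Theorem~\ref{T:counter}]
Apply Corollary~\ref{C:step} at the point $0$ to the long strings. As in the proof of Theorem~\ref{T:main}, with $\sum u_j+m$ in the role of $\alpha$, we obtain
\[
\sum_{\textrm{long strings}}\min\{s^++s,\ t^++t\}
\]
linearly independent elements of $VM'$. They all lie in the span of $\Psi(\calF')$.

For each string $\Lambda$ disjoint from $\calF'$, apply Corollary~\ref{C:step} at $\infty$ or at $0$, to get $b_{\Lambda,j}\in M'$ for $0\leq j<\min\{s(\Lambda),t(\Lambda)\}$. The function $\alpha'$ is constant on $\Lambda$. It increases strictly when a monomial with $m\geq1$ is multiplied by a positive power of $z'$, when one with $m\leq-1$ is multiplied by a positive power of $z$, and when a vector of $\Gamma'^{+}$ is added. So $\alpha'$ is larger than $\alpha'(\Lambda)$ on all terms of $Gb_{\Lambda,j}$ outside the main part $\bar E\phi\mu$. As before, it follows that the $Vb_{\Lambda,j}$ are linearly independent, even modulo the span of $\Psi(\calF')$.

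The strings contained in $\calF'$ contribute at most $\sum_{\textrm{long strings}}(t^++\min\{s,t\})$ to the left side of \eqref{E:summin}. Moreover
\[
\min\{s^++s,\ t^++t\}\geq t^++\min\{s,t\}+\min\big\{s^+-t^+,\ \max\{t-s,0\}\big\}.
\]
Putting the two families together, we find
\begin{equation}\label{E:gain}
\rank(V|M')\geq(1-\kappa_\ell)g_n-O(q^n)+\sum_{\textrm{long strings}}\min\big\{s^+-t^+,\ \max\{t-s,0\}\big\}.
\end{equation}

Every term of the last sum is nonnegative. A long string is determined by $v_0,\dots,v_{\ell-2}$ and by $N=v_{\ell-1}-m$, which is the invariant $N$ of \S\ref{SS:strings} for its $z'$-string. Put $\varepsilon=(\theta-\theta_0)/4$, and consider the long strings with
\[
p(v_0+\dots+v_{\ell-2})\leq\varepsilon Q,\qquad(\theta_0+\varepsilon)Q\leq N\leq(\theta_0+2\varepsilon)Q.
\]
For large $n$, their number is at least a fixed positive multiple of $Q^\ell$. Each of them contains a monomial for every $m$ with $0\leq m\leq\varepsilon Q/(p+1)$, so
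\[
s^+-t^+\geq\frac{p-1}{p(p+1)}\,\varepsilon Q-1.
\]
Since $N^*\leq\theta_0Q$ by \eqref{E:Nstar}, the inequality \eqref{E:deficit} gives $t-s\geq\varepsilon Q/p-O(1)$. The last sum in \eqref{E:gain} is therefore at least a fixed positive multiple of $Q^{\ell+1}$. As $g_n=O(Q^{\ell+1})$, this proves the theorem.
\end{proof}

\begin{remark}
We do not know whether $a'_n/g_n$ converges.
\end{remark}

\begin{thebibliography}{BHRTUW}

\bibitem[BC]{BC}
J.~Booher and B.~Cais, Iwasawa theory for $p$-torsion class group schemes in characteristic $p$, \emph{Nagoya Math. J.} \textbf{250} (2023).

\bibitem[BCKU]{BCKU}
J.~Booher, B.~Cais, J.~Kramer-Miller and J.~Upton, Iwasawa theory of Frobenius-torsion class group schemes, preprint.

\bibitem[BHRTUW]{BHRTUW}
J.~Booher, J.~Hsieh, R.~Rivera, V.~Tran, J.~Upton and C.~Wu, Higher $a$-numbers in $\ZZ_p$-towers via counting lattice points, preprint, 2024.

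\bibitem[DWX]{DWX}
C.~Davis, D.~Wan and L.~Xiao, Newton slopes for Artin--Schreier--Witt towers, \emph{Math. Ann.} \textbf{364} (2016), 1451--1468.

\bibitem[K]{Kato}
K.~Kato, Swan conductors for characters of degree one in the imperfect residue field case, \emph{Contemp. Math.} \textbf{83} (1989), 101--131.

\bibitem[RWXY]{RWXY}
R.~Ren, D.~Wan, L.~Xiao and M.~Yu, Slopes for higher rank Artin--Schreier--Witt towers, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 6411--6432.

\bibitem[W]{Wan}
D.~Wan, Class numbers and $p$-ranks in $\ZZ_p^d$-towers, \emph{J. Number Theory} \textbf{203} (2019), 139--154.

\end{thebibliography}

\end{document}
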